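\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\tth}{\tilde{\theta}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rfl}{\mathrm{rfl}}
\newcommand{\KPl}{\mathsf{KP}\ell^{r}}

\title{An ordinal analysis of a single $\Pi_3$-reflecting ordinal,\\
and a counterexample for a single stable ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we show that the upper bound stated by T.~Arai for
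$\KPl+(M\prec_{\Sigma_1}V)$ is false. The same bound holds, and is exact,
when stability of $M$ is weakened to $\Pi_3$-reflection.
\end{abstract}

\section{Introduction}

In this paper we examine the main theorem of T.~Arai \cite{stable}, an upper
bound for set theories with one stable ordinal. Our aim was a simpler proof of
that theorem. \emph{We do not give one, because the theorem is false.}
We give a counterexample, and then prove the stated bound for a weaker theory,
for which it is optimal. We do not determine the correct ordinal for the
theory of a stable ordinal. For an analysis of stability with a different
notation system see M.~Rathjen \cite{R05}.

Let $\KPl$ be the theory of limits of admissible sets with restricted
foundation, cf.\,\cite{J}. Admissible sets are assumed to contain $\omega$.
The axioms $(M\prec_{\Sigma_1}V)$ say that $M$ is a non-empty transitive
$\Sigma_1$-elementary substructure of the universe. The axioms $\Pi_3(M)$ say
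that $M$ is admissible and that
\begin{equation}\label{eq:pi3}
\vec u\in M\land F^{M}(\vec u)\to
\exists z\in M\,(z\mbox{ is transitive}\land \vec u\in z\land F^{z}(\vec u))
\end{equation}
for each $\Pi_3$-formula $F$. They follow from $(M\prec_{\Sigma_1}V)$.

\begin{definition}
For $N>0$, the theory $T_N$ of \cite{stable} is $\mathsf{KP}\omega$ with
constants for admissible sets $M_0\in\cdots\in M_{N-1}$ and the axioms
$(M_0\prec_{\Sigma_1}V)$. The theory $U_N$ has $\Pi_3(M_0)$ in place of the
latter axioms.
\end{definition}

Ordinals are given by the notation systems $OT_N$ of \cite{stable,wf}, and
$\psi_\Omega(\Omega_{\bS+\omega})$ is the supremum of the order types of the
sets $OT_N\cap\Omega$. We write $\theta^{L_\Omega}$ for the relativization of
$\theta$ to the least admissible set. Let $\omega_0(a)=a$ and
$\omega_{n+1}(a)=\omega^{\omega_n(a)}$. The statement in question is the
following.

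\begin{claim}[Theorem 1.3 in \cite{stable}]\label{claim}
If $\theta$ is a $\Sigma_1$-sentence and $T_N\vdash\theta^{L_\Omega}$, then
$L_\alpha\models\theta$ for
$\alpha=\psi_\Omega(\omega_n(\Omega_{\bS+N}+1))$ and some $n$.
\end{claim}

Two points about $OT_N$ have to be settled first. The relation $<_{lx}$, which
breaks ties in one clause of the comparison of terms, has a cycle as printed.
So the printed system is not an ordering. We repair that clause in subsection
\ref{ss:fun}. The counterexample is insensitive to the details of the repair,
cf.\,Remark \ref{rem:robust}. Next, we take for granted the elementary
properties which \cite{stable} ascribes to its terms: they are linearly
ordered, and $\psi$-terms have their defining closure property. These are (O1)
and (O2) in subsection \ref{ss:terms}. Claim \ref{claim} presupposes them, and
so do the theorems below.

\begin{theorem}\label{th:counter}
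There is a $\Sigma_1$-sentence $\theta$ such that both $T_1$ and
$\KPl+(M\prec_{\Sigma_1}V)$ prove $\theta^{L_\Omega}$, while
$L_\alpha\not\models\theta$ for every
$\alpha\le\psi_\Omega(\Omega_{\bS+\omega})$.
Hence Claim \ref{claim} fails for every $N$, and Theorem 1.5 in \cite{stable}
fails as well.
\end{theorem}

What remains true is the following.

\begin{theorem}\label{th:upper}
If $\theta$ is a $\Sigma_1$-sentence and $U_N\vdash\theta^{L_\Omega}$, then
$L_\alpha\models\theta$ for
$\alpha=\psi_\Omega(\omega_n(\Omega_{\bS+N}+1))$ and some $n$.
\end{theorem}

\begin{theorem}\label{th:exact}
$\psi_\Omega(\Omega_{\bS+\omega})$ is the least $\alpha$ such that
$L_\alpha\models\theta$ for every $\Sigma_1$-sentence $\theta$ with
$\KPl+\Pi_3(M)\vdash\theta^{L_\Omega}$.
\end{theorem}

Let us describe the contents and the sources of the proofs. Section
\ref{s:terms} recalls $OT_N$. Its decisive feature is the restriction
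(\ref{eq:restr}): the parameters below $\bS$ of the Mahlo degree of a term lie
below the term itself.

In section \ref{s:wf} we use this restriction to prove $OT_N$ well-founded by
a non-monotone $\Pi^0_2$-induction. Such inductions close at a
$\Pi_3$-reflecting ordinal by W.~Richter and P.~Aczel \cite{RA}, far below a
stable one. This gives Theorem \ref{th:counter}. The closest earlier work is
\cite{nonmon}, where Arai treats notations for $\Pi_3$-reflection by
$\Pi^0_2$-inductions. The sets $\cC^\alpha(X)$ go back to W.~Buchholz
\cite{B75}. The condition that we call readiness, the induction in Lemma
\ref{lem:psi}, and the idea of ranking Mahlo degrees by ordinals are adapted
from Arai's well-foundedness proofs, cf.\,\cite{wfPiN,wf}.

Theorem \ref{th:upper} is proved in section \ref{s:upper} with the operator
controlled derivations of \cite{B92}. The argument adapts Rathjen's analysis
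of $\Pi_3$-reflection \cite{R94}. Reflection rules without a main formula, and
the fixed threshold $\gamma_0$, are taken from \cite{PiN,stable}. We use
neither the proof-theoretic lemmas of \cite{stable} nor the well-foundedness
theorem of \cite{wf}.

We abbreviate `induction hypothesis' by IH, and write MIH and SIH for the main
and the subsidiary one. Let $\bK=\Omega_{\bS+N}$.

\section{Ordinal terms}\label{s:terms}

In this section we recall what is needed of $OT_N$, and assign a rank to Mahlo
degrees.

\subsection{Finite functions}\label{ss:fun}

Mahlo degrees are certain functions $f$ with a finite support
$\supp(f)\subset\bK$. Put $P(f)=\{c,f(c):c\in\supp(f)\}$. As in \cite{wf}, the
base $\Lambda$ of the exponential is $\bK$.

Let $\tth_1(\xi)=\bK^\xi$ and $\tth_{\omega^b}(\xi)=\varphi b(\bK\cdot\xi)$
for $b>0$. For $0<d<\bK$, the function $\tth_d$ is obtained by composing these
along the Cantor normal form of $d$. It is strictly increasing, its values are
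additive principal, and $\tth_{d+e}(\xi)=\tth_d(\tth_e(\xi))$ for $\xi\ge2$.
Of the partial inverse $\tth_{-d}$ in \cite[Definition 2.2]{stable} we need
only
\begin{equation}\label{eq:inv}
\tth_{-d}(\zeta)\ge2\ \Rightarrow\ \tth_d(\tth_{-d}(\zeta))\le\zeta ,
\end{equation}
which follows by induction along its definition,
cf.\,\cite[Proposition 2.3]{wf}.

A \emph{part} of $\xi$ is an initial sum of its Cantor normal form to the base
$\bK$, and $tl(\xi)$ is the last power of $\bK$ in that form. The relation
$g<^c\xi$ holds if $g$ vanishes from $c$ on. Otherwise it says that $\xi$ has
a part $\mu>g(c)$ such that $g<^{c+d}\tth_{-d}(tl(\mu))$ for the next point
$c+d>c$ of $\supp(g)$, if there is one.

We write $g\lhd f$ for the stepping-down relation in
\cite[Definition 2.21]{stable}. It says that for some $d<c\in\supp(f)$ the
functions $f$ and $g$ agree below $d$, both vanish on the interval $(d,c)$,
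and
\[
g(d)<f(d)+\tth_{c-d}(f(c))\cdot\omega,\qquad g<^cf(c).
\]

\begin{definition}
Let $w_c(f)=f(c)+r_c(f)$. Here $r_c(f)=\tth_{e-c}(w_e(f))$ if $e$ is the least
point of $\supp(f)$ above $c$, and $r_c(f)=1$ if there is no such point. The
\emph{rank} of $f$ is $o(f)=w_0(f)$.
\end{definition}

Note that $o(f)$ is obtained from $P(f)\cup\{0,\bK\}$ by forming and
decomposing sums and values of $\varphi$.

\begin{lemma}\label{lem:rank}
If $g\lhd f$, then $o(g)<o(f)$.
\end{lemma}
\begin{proof}
If $b<e$ and $h$ vanishes on $(b,e)$, the composition law gives
\begin{equation}\label{eq:r}
r_b(h)\le\tth_{e-b}(w_e(h)),
\mbox{ with equality unless $h$ vanishes from $e$ on.}
\end{equation}

First we show that $g<^c\xi$ and $\xi>0$ imply $w_c(g)\le\xi$, by induction on
the number of points of $\supp(g)$ above $c$. If there is none, then
$w_c(g)=g(c)+1\le\xi$. Otherwise let $\mu$ and $c+d$ be as in the definition.
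IH yields $2\le w_{c+d}(g)\le\tth_{-d}(tl(\mu))$, so $r_c(g)\le tl(\mu)$ by
(\ref{eq:inv}). Since $g(c)<\mu$, we get $w_c(g)\le g(c)+tl(\mu)\le\mu\le\xi$.

Now let $d<c$ witness $g\lhd f$, and put $\tau=\tth_{c-d}(f(c))$. We have
$w_c(g)\le f(c)<w_c(f)$, so $r_d(g)\le\tau<r_d(f)$ by (\ref{eq:r}). As
$r_d(f)$ is additive principal,
\[
w_d(g)<f(d)+\tau\cdot\omega\le w_d(f).
\]
If $d>0$, let $b=\max(\{0\}\cup(\supp(f)\cap d))$. Then $g(b)=f(b)$, and
(\ref{eq:r}) gives $w_b(g)<w_b(f)$. Repeating this step we reach $b=0$.
\end{proof}

The relation $<^0_{lx}$ of \cite[Definition 2.18]{stable} is meant to order
the degrees linearly. But let
\[
f=\{2\mapsto1\},\qquad g=\{0\mapsto\bK^{\bK+1}\},\qquad h=\{1\mapsto\bK+1\}.
\]
The first clause of that definition gives $f<^0_{lx}g$, since
$\tth_2(1)<\bK^{\bK+1}$. The second gives $g<^0_{lx}h$ and $h<^0_{lx}f$, since
$\bK^{\bK+1}\le\tth_1(\bK+1)$ and $\bK\le\tth_1(1)$. We therefore use the
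following linear order, which extends $\lhd$ by Lemma \ref{lem:rank}.

\begin{definition}
$g<_*f$ iff either $o(g)<o(f)$, or $o(g)=o(f)$ and $g(c)<f(c)$ for the largest
$c$ at which $f$ and $g$ differ.
\end{definition}

\subsection{Terms and Skolem hulls}\label{ss:terms}

The terms of $OT_N$ are the constants $0,\Omega,\bS,\Omega_{\bS+n}$, the
normal forms $\alpha+\beta$ and $\varphi\alpha\beta$, the terms
$\Omega_{\kappa+n}$ for $\kappa\in\Psi_N$, and the \emph{$\psi$-terms}
$\psi^f_\pi(a)$. Here $0<n\le N$, and a longer sum is read as its first
summand plus the rest. A $\psi$-term $\alpha=\psi_\pi^f(a)$ has
\emph{subscript} $\pi$, \emph{argument} $a$ and degree $m(\alpha)=f$. The
\emph{regular} terms are $\Omega,\bS,\Omega_{\bS+n},\Omega_{\kappa+n}$ and the
members of the set $\Psi_N$ defined below. A term also stands for the set of
terms below it.

The set $P(\alpha)$ of \emph{components} is empty for constants, and
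\[
P(\alpha+\beta)=P(\varphi\alpha\beta)=\{\alpha,\beta\},\quad
P(\Omega_{\kappa+n})=\{\kappa\},\quad
P(\psi^f_\pi(a))=\{\pi,a\}\cup P(f).
\]
A \emph{path} is a finite sequence of terms, each a component of the preceding
one. Let $E_\bS(\alpha)=\{\alpha\}$ if $\alpha<\bS$, and
$E_\bS(\alpha)=E_\bS(P(\alpha))$ otherwise, where $E_\bS$ of a set is the
union over its members.

The Skolem hull $\cH_a(\delta)$ contains $\beta$ iff either $\beta<\delta$, or
$P(\beta)\subset\cH_a(\delta)$ and $\beta$ is not a $\psi$-term with argument
$\ge a$. Thus $\beta\notin\cH_a(\delta)$ iff some path of terms $\ge\delta$
leads from $\beta$ to a $\psi$-term with argument $\ge a$. Hulls are closed
under forming and decomposing sums and values of $\varphi$. Hence it makes no
difference that \cite{stable} writes $SC_\Lambda(f)$ where we follow \cite{wf}
and use $P(f)$.

By \cite[Definition 2.21]{stable}, $\alpha=\psi^f_\pi(a)$ is a term when
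$P(\alpha)\subset\cH_a(\alpha)\cap\cH_a(\pi)$ and one of the following holds.
(The inclusion in $\cH_a(\pi)$ is implicit there, as $\alpha<\pi$.)
\begin{description}
\item[(F1)] $f=\emptyset$ and $\pi$ is regular. For $\pi=\Omega_{\kappa+n}$
there is also a bound on $a$, which plays no role here.
\item[(F2)] $\pi=\bS$ and $\supp(f)$ is a singleton.
\item[(F3)] $\pi\in\Psi_N$, $f\lhd m(\pi)$, $f$ is irreducible, and
\begin{equation}\label{eq:restr}
E_\bS(P(f))\subset\alpha .
\end{equation}
\end{description}
$\Psi_N$ consists of the terms given by (F2) and (F3). Irreducibility is a
normal form condition, which holds whenever the support is a singleton. The
conditions that mention $\alpha$ are evaluated by applying the comparison
rules to the expression $\alpha$.

For $\beta=\psi^g_\kappa(b)$ and $\alpha=\psi^f_\pi(a)$ these rules are those
of \cite[Proposition 2.20]{stable}, with $<_*$ for $<^0_{lx}$. Namely
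$\beta<\alpha$ iff one of the following holds.
\begin{description}
\item[(C1)] $\kappa\le\alpha$.
\item[(C2)] $b<a$, $\beta<\pi$ and $P(\beta)\subset\cH_a(\alpha)$.
\item[(C3)] $b>a$ and $P(\alpha)\not\subset\cH_b(\beta)$.
\item[(C4)] $b=a$, $\pi<\kappa$ and $\pi\notin\cH_b(\beta)$.
\item[(C5)] $b=a$, $\pi=\kappa$, $P(g)\subset\cH_a(\alpha)$ and $g<_*f$.
\item[(C6)] $b=a$, $\pi=\kappa$ and $P(f)\not\subset\cH_b(\beta)$.
\end{description}

The two properties that we take over from \cite{stable} are as follows.
\begin{description}
\item[(O1)] $OT_N$ is a linear order, computable uniformly in $N$. Sums and
values of $\varphi$ are compared as usual, all other non-zero terms being
strongly critical. A term that is not a $\psi$-term exceeds its components,
and $+$, $\varphi$ and $\kappa\mapsto\Omega_{\kappa+n}$ are weakly increasing
in each argument.
\item[(O2)] For $\alpha=\psi^f_\pi(a)$ we have $\alpha<\pi$ and
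$\cH_a(\alpha)\cap\pi\subset\alpha$.
\end{description}
By (O2), the condition (\ref{eq:restr}) also holds in case (F2), and hence for
every $\alpha\in\Psi_N$. Lemma \ref{lem:rank} applies to terms before they are
known to be well-ordered. Indeed, each instance involves finitely many
strongly critical terms, and these can be mapped in order to strongly critical
ordinals.

We write $\gamma\prec\alpha$ if $\alpha$ is reached from $\gamma$ by passing
to the subscript one or more times.

\section{Lowerbounds}\label{s:wf}

In this section we enumerate $OT_N$ in increasing order by an inductive
definition.

\subsection{Terminal sets}

\begin{definition}
Let $X\subset OT_N$.
\begin{enumerate}
\item $\cC^\alpha(X)$ is the least set that includes $X\cap\alpha$ and
contains each $\beta$ with $P(\beta)\subset\cC^\alpha(X)$, provided that
$\beta$ is not a $\psi$-term with subscript $\le\alpha$.
\item $\alpha$ is \emph{ready over} $X$ if $P(\alpha)\subset\cC^\alpha(X)$ and
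$\cC^\alpha(X)\cap\alpha\subset X$.
\item A set $W$ is \emph{terminal} if
\begin{enumerate}
\item $W$ is well-ordered by $<$, and its members are ready over $W$;
\item for each $\alpha\notin W$ ready over $W$ there is a $\gamma<\alpha$
ready over $W$ such that $W\cap[\gamma,\alpha)=\emptyset$, and $\gamma\ge\bS$
if $\alpha\ge\bS$.
\end{enumerate}
\end{enumerate}
\end{definition}

Readiness of $\alpha$ depends only on $X\cap\alpha$, and it implies
$\alpha\in\cC^\alpha(X)$. We show that a terminal set contains every term. The
proof needs only arithmetical comprehension.

\begin{lemma}\label{lem:chain}
If $\gamma<\alpha$ are both ready over $X$ and
$X\cap[\gamma,\alpha)=\emptyset$, then $\gamma\prec\alpha$.
\end{lemma}
\begin{proof}
Let $D=\cC^\gamma(X)\setminus\cC^\alpha(X)$. Members of $D$ are not in
$X\cap\gamma$. So they are $\ge\gamma$, and their components are in
$\cC^\gamma(X)$. Since $\alpha$ is ready, $\cC^\alpha(X)$ is disjoint from
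$[\gamma,\alpha)$. Hence $\cC^\gamma(X)\cap[\gamma,\alpha)\subset D$.

Form a path $\gamma=t_0,\ldots,t_n$ in $D$ as follows. Pass to the subscript
if there is one and it lies in $D$. Otherwise pass to any component in $D$,
and stop if there is none. Then $P(t_n)\subset\cC^\alpha(X)$ and
$t_n\notin\cC^\alpha(X)$. So $t_n$ is a $\psi$-term with subscript
$\le\alpha$. This subscript is in $\cC^\alpha(X)$ and exceeds $\gamma$, so it
is $\alpha$. Put $t_{n+1}=\alpha$.

Suppose that $i\le n$ and all terms after $t_i$ are $\ge t_i$, as is the case
for $i=0$. Then $t_i$ is a $\psi$-term $\psi^f_\pi(a)$ by (O1), and all later
terms are in $\cH_a(t_i)$. By (O2) they are $\ge\pi$. In particular
$\pi\le\alpha$. If $\pi<\alpha$, then $\pi\in D$, so $t_{i+1}=\pi$ and the
supposition holds for $i+1$. Thus by passing to subscripts we reach $\alpha$.
\end{proof}

For the rest of this subsection $W$ is a terminal set, `ready' means ready
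over $W$, and $\cC^\alpha=\cC^\alpha(W)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item\label{b1} $W\subset\cC^\alpha\subset\cC^\delta$ for $\delta\le\alpha$.
\item\label{b2} If $\beta\in\cC^\alpha$, $\beta\le\delta\le\alpha$ and
$\delta\in W$, then $\beta\in W$.
\item\label{b3} If a path starts in $W$, then its least term is in $W$.
\item\label{b4} Every ready term outside $W$ is in $\Psi_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{b1}. We show by induction on the length of $\beta$, for all
$\delta\le\alpha$, that $\beta\in W\cup\cC^\alpha$ implies
$\beta\in\cC^\delta$. This is clear if $\beta\in W\cap\delta$. If
$\delta\le\beta\in W$, then $P(\beta)\subset\cC^\beta$. If $\beta\notin W$,
then $P(\beta)\subset\cC^\alpha$. In both cases $P(\beta)\subset\cC^\delta$ by
IH, and the subscript of $\beta$, if any, exceeds $\delta$.

\ref{b2}. We have $\beta\in\cC^\delta$, and $\delta$ is ready.

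\ref{b3}. Let the path start at $\delta\in W$. Up to and including its first
term below $\delta$ it stays in $\cC^\delta$. That term is therefore in $W$,
and we repeat the argument from there.

\ref{b4}. Let $\alpha\notin W$ be ready. Applying terminality and Lemma
\ref{lem:chain} twice gives $\gamma'\prec\gamma\prec\alpha$, and terminality
also gives $\alpha\ne\bS$. So $\alpha$ is the subscript of a regular
$\psi$-term, that is, of a member of $\Psi_N$. Hence $\alpha\in\Psi_N$.
\end{proof}

\begin{lemma}\label{lem:nonpsi}
If $\alpha$ is not a $\psi$-term and $P(\alpha)\subset W$, then $\alpha\in W$.
\end{lemma}
\begin{proof}
The set of these $\alpha$ is well-ordered. Indeed, any infinite sequence of
them has two members with the same outer symbol such that the earlier one is
componentwise $\le$ the later one. By (O1) the sequence is not descending.

We use main induction on $\alpha$ in this set. We have
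$P(\alpha)\subset\cC^\alpha$. So by Lemma \ref{lem:basic}.\ref{b4} it suffices
to show that each $\beta\in\cC^\alpha\cap\alpha$ is in $W$. We use subsidiary
induction on the length of $\beta$, and may assume that $\beta$ enters
$\cC^\alpha$ through its components.

If $\beta$ is not a $\psi$-term, SIH gives $P(\beta)\subset W$ and MIH gives
$\beta\in W$. Let $\beta=\psi^g_\kappa(b)<\alpha<\kappa$. Then
$\alpha\notin\cH_b(\beta)$ by (O2), so $\beta\le\delta$ for some
$\delta\in P(\alpha)$. Lemma \ref{lem:basic}.\ref{b2} gives $\beta\in W$.
\end{proof}

With Lemma \ref{lem:basic}.\ref{b3}, this shows that $W$ contains the
constants and is closed under forming and decomposing sums and values of
$\varphi$. Therefore
\begin{equation}\label{eq:oW}
P(f)\subset W\ \Rightarrow\ o(f)\in W .
\end{equation}
The functions from $W$ to $W$ with finite support are well-ordered by last
differences. Hence $<_*$ well-orders $\{f:P(f)\subset W\}$.

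\begin{lemma}\label{lem:psi}
Let $\lambda\in\{0,\bS\}$, and assume that every ready term $\ge\lambda$ is in
$W$. If $\alpha\ge\lambda$ and $P(\alpha)\subset W$, then $\alpha\in W$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:nonpsi} we may assume $\alpha=\psi^f_\pi(a)$. We use main
induction on $(a,f)$, ordered lexicographically. We show by subsidiary
induction on length that each $\beta\in\cC^\alpha\cap\cH_a(\alpha)$ is in $W$.
Then $\alpha$ is ready, and the lemma follows. Again we may assume that
$\beta$ enters $\cC^\alpha$ through its components.

If $\beta$ is not a $\psi$-term, then $P(\beta)\subset\cH_a(\alpha)$, and SIH
and Lemma \ref{lem:nonpsi} apply. Let $\beta=\psi^g_\kappa(b)$ with
$\kappa>\alpha$. Then $\beta\ge\lambda$ by (O2), and (C1) does not hold.

\textbf{Case 1}. $\beta\ge\alpha$, or $\beta<\alpha$ by (C2) or (C5):
Then $P(\beta)\subset\cH_a(\alpha)$, and $(b,g)$ precedes $(a,f)$. SIH gives
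$P(\beta)\subset W$, and MIH gives $\beta\in W$.

\textbf{Case 2}. $\beta<\alpha$ by (C3), (C4) or (C6):
Then $b\ge a$ and $P(\alpha)\not\subset\cH_b(\beta)$. So a path of terms
$\ge\beta$ leads from a member of $P(\alpha)$ to a $\psi$-term with argument
$\ge a$. Its least term $\delta$ is below $\alpha$, since
$P(\alpha)\subset\cH_a(\alpha)$. We obtain $\delta\in W$ by Lemma
\ref{lem:basic}.\ref{b3}, and $\beta\in W$ by Lemma \ref{lem:basic}.\ref{b2}.
\end{proof}

\begin{lemma}\label{lem:all}
$W=OT_N$. In particular $OT_N$ is well-ordered.
\end{lemma}
\begin{proof}
Let $Z$ be the set of ready terms outside $W$. We have
$Z\subset\Psi_N\subset\bS$, so Lemma \ref{lem:psi} applies with $\lambda=\bS$.
By induction on length, $E_\bS(\beta)\subset W$ implies $\beta\in W$.

Let $\alpha\in Z$ and $f=m(\alpha)$. From $P(f)\subset\cC^\alpha$ and
$\alpha<\bS$ we get $E_\bS(P(f))\subset\cC^\alpha$. The restriction
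(\ref{eq:restr}) now gives
\[
E_\bS(P(f))\subset\cC^\alpha\cap\alpha\subset W .
\]
Hence $P(f)\subset W$, and $o(f)\in W$ by (\ref{eq:oW}).

If $Z\neq\emptyset$, we can thus choose $\alpha\in Z$ with $o(m(\alpha))$
least. Terminality and Lemma \ref{lem:chain} give a $\gamma\in Z$ with
$\gamma\prec\alpha$. Each step from $\gamma$ up to $\alpha$ comes from (F3).
So $o(m(\gamma))<o(m(\alpha))$ by Lemma \ref{lem:rank}, a contradiction.

Therefore $Z=\emptyset$, and Lemma \ref{lem:psi} applies with $\lambda=0$.
By induction on length every term is in $W$.
\end{proof}

\subsection{Constructing a terminal set}

Let $J$ and $X_0$ be sets of terms. The \emph{run on $J$ from $X_0$} is the
following recursion on ordinals $\nu$. Let $\alpha_\nu$ be the least term in
$J$ that exceeds all members of $X_\nu$ and is ready over $X_\nu$. Put
$X_{\nu+1}=X_\nu\cup\{\alpha_\nu\}$, and take unions at limits. The run
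\emph{stops} with result $X_\nu$ if there is no least such term.

The \emph{first run} is on $\{\alpha:\alpha<\bS\}$ from $\emptyset$. The
\emph{second run} is on $\{\alpha:\alpha\ge\bS\}$ from the result of the
first. Terms are coded by numbers, and the step is arithmetical in $X_\nu$. So
a run can be carried out by $\Sigma$-recursion in any admissible set
containing $X_0$.

\begin{lemma}\label{lem:terminal}
If both runs stop, then the result $W$ of the second is terminal.
\end{lemma}
\begin{proof}
Terms are added in increasing order. So $W$ is well-ordered, and its members
are ready over $W$. Let $\alpha\notin W$ be ready over $W$, and consider the
run with $\alpha\in J$. It adds no term above $\alpha$, for at the first such
step $\alpha$ would have been a smaller candidate. So $\alpha$ is a candidate
when this run stops. It is not the least one, and any smaller candidate
$\gamma$ is as required.
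\end{proof}

Let $O$ be a true arithmetical sentence which states, for all $N$, the facts
about terms in section \ref{s:terms}. We argue under the hypothesis $O$, so
that the provability of these facts is not an issue.

\begin{lemma}\label{lem:stop}
\begin{enumerate}
\item\label{s1} Each of $T_1$ and $\KPl+(M\prec_{\Sigma_1}V)$ proves: if $O$,
then $OT_N$ is well-ordered for all $N$.
\item\label{s2} For each $N$, $\KPl+\Pi_3(M)$ proves: if $O$, then $OT_N$ is
well-ordered.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:all} and \ref{lem:terminal} it suffices to show that both
runs stop. Let $\mu$ be the set of ordinals in $M$. A run from $X_0\in M$ can
be computed up to $\mu+1$, in the universe of $T_1$ or in an admissible set
containing $M$.

\ref{s1}. Let $N\in\omega$ be arbitrary, and consider either run, assuming
$X_0\in M$. Suppose that $\alpha=\alpha_\mu$ exists. The statement `some
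initial segment of the run adds $\alpha$' is $\Sigma_1$ with parameters in
$M$. So it holds in $M$, and $\alpha$ was added before stage $\mu$. This is
impossible. Hence the run stops. The existence of a stopped run is again a
$\Sigma_1$-statement, so the result is in $M$. Apply this to the first run,
and then to the second.

\ref{s2}. For the first run we use the argument of \cite{RA}. Suppose that
$\alpha=\alpha_\mu$ exists. The sets $\cC^\gamma(X)$ are uniformly computable
in $X$, so readiness is $\Pi^0_1$ in $X$, and `$\alpha$ is the term to be
added to $X$' is $\Pi^0_2$ in $X$. It thus has the form
\[
\forall i\,\exists s,t\,(s\subset X\land t\cap X=\emptyset\land R(i,s,t))
\]
with $s,t$ finite and $R$ computable. Since $X_\mu$ is $\Sigma_1$ over $M$,
for $X=X_\mu$ this is a $\Pi_3$-statement over $M$. Reflect it by
(\ref{eq:pi3}), together with the $\Pi_2$-statement that each ordinal has a
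successor up to which the run exists. In the reflecting set the definition of
$X_\mu$ defines some $X_\nu$ with $\nu<\mu$. Then $\alpha_\nu=\alpha_\mu$,
which is impossible.

For the second run take admissible sets $A_0\in\cdots\in A_{N+1}$ with
$X_0\in A_0$, and suppose that the run does not stop in $A_{N+1}$. Let
$\lambda$ be the height of an $A_i$ with $i\le N$, and let
$\alpha=\alpha_\lambda$. Membership in $\cC^\alpha(X)$ is monotone in $X$, and
is witnessed by a finite subset of $X$. So there is a $\nu_0<\lambda$ with
$P(\alpha)\subset\cC^\alpha(X_{\nu_0})$. By $\Sigma$-collection in $A_i$ there
is a least $\nu_{k+1}\in(\nu_k,\lambda)$ with
$\cC^\alpha(X_{\nu_k})\cap\alpha\subset X_{\nu_{k+1}}$. Then $\alpha$ is ready
over $X_\nu$ for $\nu=\sup_k\nu_k<\lambda$. Lemma \ref{lem:chain} gives
$\bS\le\alpha_\nu\prec\alpha$. So $\alpha$ is one of the $N$ terms
$\Omega_{\bS+n}$. This cannot happen for $N+1$ different stages $\lambda$.
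\end{proof}

\subsection{Proof of Theorem \ref{th:counter}}

Let $\theta$ be the $\Sigma_1$-sentence saying that, if $O$ holds, then the
ordered sum $\sum_{N>0}(OT_N\cap\Omega)$ is isomorphic to an ordinal. Argue in
either theory, and assume $O$. By Lemma \ref{lem:stop}.\ref{s1} the sum is a
computable well-ordering. By induction along it and $\Sigma$-replacement, its
collapse belongs to every admissible set. Hence $\theta^{L_\Omega}$ is
provable.

Since $O$ is true, $L_\alpha\models\theta$ implies that the order type of the
sum is less than $\alpha$. That order type is at least
$\psi_\Omega(\Omega_{\bS+\omega})$. Finally, each $T_N$ contains $T_1$. \qed

\begin{remark}\label{rem:robust}
The order $<_*$ was used only through its well-foundedness on
$\{f:P(f)\subset W\}$. So Theorem \ref{th:counter} holds for any other repair
of $<_{lx}$ for which the two theories prove this, for instance any order with
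a rank satisfying (\ref{eq:oW}). Section 3 of \cite{stable} does not mention
$<_{lx}$ at all. The base $\bK$ may also be replaced by a term $\Lambda>\bS$
built from constants by $+$, $\varphi$ and the $\psi_{\Omega_{\bS+n}}$, as in
\cite{stable}. Lemma \ref{lem:psi} for $\lambda=\bS$ involves only the empty
function, and it gives $\Lambda\in W$.
\end{remark}

\begin{remark}
The proof in \cite{stable} has a gap in the Recapping Lemma. That lemma lowers
the cap $\rho$ in a sequent $\Pi,\Gamma^{(\rho)}$ to $\kappa$, under the
hypothesis $\Theta\cap E^\bS_\rho\subset E^\bS_\kappa$. An inference
$(\bigwedge)$ with its main formula in $\Pi$ can add ordinals from
$[\kappa,\rho)$ to $\Theta$, and then IH does not apply. Such inferences occur
in the derivations of
$\lnot A^{(\sigma)},(A^{[\sigma/\bS]})^{(\rho)}$ used in the Capping Lemma,
when $\sigma$ is the cap to be lowered. Theorem \ref{th:counter} does not
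depend on this diagnosis.
\end{remark}

\section{Upperbounds}\label{s:upper}

Since $OT_N$ is well-ordered, we now identify terms with ordinals. By (O1)
this preserves $+$ and $\varphi$. Heights of derivations and indices of hulls
are below $\varepsilon_{\bK+1}$, and $\#$ is the natural sum. An ordinal
$\gamma_0$ is fixed, to be chosen in subsection \ref{ss:final}.

\subsection{Collapsing terms}

Let $\cH_\gamma[\Theta]$ be the least set that includes $\Theta$, is closed
under forming terms other than $\psi$-terms with argument $\ge\gamma$, and
contains the components of each member that is not a $\psi$-term. If
$\Theta\subset\cH_\gamma(\delta)$, then
$\cH_\gamma[\Theta]\subset\cH_\gamma(\delta)$.

For $\xi<\bK$ let $\psi^\xi_\pi(a)=\psi^f_\pi(a)$, where $f(1)=\xi$ and $f$
vanishes elsewhere. Note that $\{1\mapsto\xi\}\lhd\{1\mapsto\zeta\}$ for
$\xi<\zeta<\bK$. Let $R_0=OT_N$, and for $\xi>0$ let
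\[
R_\xi=\{\sigma\in\Psi_N: m(\sigma)=\{1\mapsto\xi\},\
\cH_{\gamma_0}(\sigma)\cap\bS\subset\sigma\}.
\]
A pair $(\pi,\xi)$ is \emph{suitable} in each of the following cases:
\begin{enumerate}
\item $\pi$ is $\Omega$ or some $\Omega_{\bS+n}$, and $\xi=0$.
\item $\pi=\bS$ and $\xi<\bK$.
\item $\pi\in R_\zeta$ for some $\zeta>\xi$, and $E_\bS(\xi)\subset\pi$.
\end{enumerate}
Put $b^+=b\#(\bK\cdot2)$ and
$D^\xi_\pi(b,\eta)=\psi^\xi_\pi(b\#\pi\#\xi\#\eta)$.

\begin{lemma}\label{lem:D}
Let $(\pi,\xi)$ be suitable, $\eta<\pi$ and $\{b,\pi,\xi\}\subset\cH_b(\eta)$.
If $\xi>0$, assume $b\ge\gamma_0$. Then $\sigma=D^\xi_\pi(b,\eta)$ is a term
in $R_\xi$, and
\[
\eta<\sigma<\pi,\qquad \cH_b(\sigma)\cap\pi\subset\sigma,\qquad
\sigma\in\cH_{b^+}[\{b,\pi,\xi,\eta\}].
\]
\end{lemma}
\begin{proof}
Let $a=b\#\pi\#\xi\#\eta$, so that $b\le a<b^+$ and
$P(\sigma)\subset\cH_a(\pi)$. Suppose $P(\sigma)\not\subset\cH_a(\sigma)$.
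Take a shortest path of terms not below $\sigma$ from a member of $P(\sigma)$
to a $\psi$-term $\beta$ with argument $c\ge a$. Then $\beta$ is its least
term. Otherwise the least term $\delta$ would be a $\psi$-term with an
argument $d<a$, and $\delta\le\beta\in\cH_d(\delta)$ would give $c<d$. Hence
$P(\sigma)\not\subset\cH_c(\beta)$. Also $c\ne a$, because $\beta$ is a
subterm of $a$. So $\beta<\sigma$ by (C3), a contradiction.

Thus $P(\sigma)\subset\cH_a(\sigma)$. Hence $\eta$ and the members of
$E_\bS(\xi)$ lie in $\cH_a(\sigma)\cap\pi$. They are below $\sigma$ by the
inclusion in (O2), which for the expression $\sigma$ is just (C2) with an
induction on length. So $\sigma$ is a term. If $\xi>0$, then
$\cH_{\gamma_0}(\pi)\cap\bS\subset\pi$, and therefore
$\cH_{\gamma_0}(\sigma)\cap\bS\subset\cH_a(\sigma)\cap\pi\subset\sigma$. The
remaining assertions are clear.
\end{proof}

\subsection{Operator controlled derivations}

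We use the language of ramified set theory from \cite{B92}. $Tm(\alpha)$ is
the set of its terms $t$ of level $|t|<\alpha$, and $\sk(\cdot)$ is the set of
levels occurring in an expression. Each sentence $A$ is assigned a disjunction
or conjunction of sentences $A_\iota$ $(\iota\in J)$ of smaller rank. The rank
$\rk(A)$ is $\omega\cdot\max\sk(A)+i$ for some $i<\omega$. For quantifiers
bounded by $\sL_\alpha$ we drop the vacuous side formula, so that
$\forall x\in\sL_\alpha\,G(x)\simeq\bigwedge(G(t))_{t\in Tm(\alpha)}$.

A sentence is in $\Pi_n(\pi)$ if it consists of quantifiers bounded by
$\sL_\pi$, forming a subsequence of the alternating prefix
$\forall\exists\cdots$ of length $n$, followed by a matrix with all levels
below $\pi$. The class $\Sigma_n(\pi)$ is dual. $A^{(\sigma,\pi)}$ is obtained
by changing these bounds to $\sL_\sigma$.

\begin{definition}
$(\cH_\gamma,\Theta)\vdash^a_{c,\mu}\Gamma$ holds if
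$\{a\}\cup\sk(\Gamma)\subset\cH_\gamma[\Theta]$ and one of the following
applies. Unless indicated, the premises have the same $\gamma,\Theta,c,\mu$.
\begin{description}
\item[$(\bigvee)$] Some $A\simeq\bigvee(A_\iota)_{\iota\in J}$ is in $\Gamma$,
and $\Gamma,A_\iota$ is derivable with height $<a$ for an $\iota\in J$ with
$\sk(\iota)\subset\cH_\gamma[\Theta]\cap a$.
\item[$(\bigwedge)$] Some $A\simeq\bigwedge(A_\iota)_{\iota\in J}$ is in
$\Gamma$, and each $\Gamma,A_\iota$ is derivable with height $<a$ under
$\Theta\cup\sk(\iota)$.
\item[$(cut)$] $\Gamma,C$ and $\Gamma,\lnot C$ are derivable with height $<a$,
where $\rk(C)<c$.
\item[$(\rfl(\pi,\xi))$] The pair $(\pi,\xi)$ is suitable, $\pi<\mu$, and
$\xi=0$ if $\pi=\bS$. There are $a_0<a$, a \emph{threshold} $\eta<\pi$ and a
finite set $\Delta$ with $\{\pi,\xi,\eta,a_0\}\subset\cH_\gamma[\Theta]$ and
$\sk(\Delta)\cap\pi\subset\eta$. Here $\Delta\subset\Pi_3(\bS)$ if $\pi=\bS$,
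and $\Delta\subset\Pi_2(\pi)$ otherwise. The left and right premises are
\begin{align*}
(\cH_\gamma,\Theta)&\vdash^{a_0}_{c,\mu}\Gamma,F
 &&\mbox{for each }F\in\Delta,\\
(\cH_\gamma,\Theta\cup\{\sigma\})&\vdash^{a_0}_{c,\mu}
 \Gamma,\lnot\Delta^{(\sigma,\pi)}
 &&\mbox{for each }\sigma\in R_\xi\mbox{ with }\eta<\sigma<\pi .
\end{align*}
\end{description}
\end{definition}

We tacitly enlarge sequents, bounds and operators, and drop from $\Theta$
ordinals which the operator generates from the rest. The next lemma is
standard, cf.\,\cite{B92}. The rule $(\rfl)$ has no main formula, so in each
of the usual inductions it is simply reapplied after IH. For the same reason
cut-elimination needs no restriction on the ranks.

\begin{lemma}\label{lem:std}
\begin{enumerate}
\item {\rm (Tautology)}
$(\cH_0,\sk(A))\vdash^{2\rk(A)}_{0,0}\lnot A,A$.
\item {\rm (Inversion)} If $(\cH_\gamma,\Theta)\vdash^a_{c,\mu}\Gamma,A$ and
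$A\simeq\bigwedge(A_\iota)_{\iota\in J}$, then
$(\cH_\gamma,\Theta\cup\sk(\iota))\vdash^a_{c,\mu}\Gamma,A_\iota$ for each
$\iota\in J$.
\item {\rm (Cut-elimination)} Under a fixed $(\cH_\gamma,\Theta)$,
$\vdash^a_{c+1,\mu}\Gamma$ implies $\vdash^{\omega^a}_{c,\mu}\Gamma$. If
$c\in\cH_\gamma[\Theta]$, then $\vdash^a_{c,\mu}\Gamma$ implies
$\vdash^{\varphi ca}_{0,\mu}\Gamma$.
\item {\rm (Boundedness)} Let $A\in\Sigma_1(\pi)$, $a\le\sigma<\pi$ and
$\sigma\in\cH_\gamma[\Theta]$. Under $(\cH_\gamma,\Theta)$,
$\vdash^a_{c,\mu}\Gamma,A$ implies $\vdash^a_{c,\mu}\Gamma,A^{(\sigma,\pi)}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Embedding]\label{lem:embed}
If $U_N\vdash\theta^{L_\Omega}$ for a $\Sigma_1$-sentence $\theta$, then
$(\cH_0,\emptyset)\vdash^a_{\bK,\bK+1}\theta^{\sL_\Omega}$ for some
$a<\varepsilon_{\bK+1}$ independent of $\gamma_0$.
\end{lemma}
\begin{proof}
Add to $U_N$ a constant $A$ for an admissible set. Then $\theta^A$ is
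provable. Interpret $A$, $M_0$, $M_i$ $(i>0)$ and the universe by $\sL_\pi$
for $\pi=\Omega$, $\bS$, $\Omega_{\bS+i}$ and $\bK$, respectively. Replace
$\Delta_0$-collection by $\Pi_2$-reflection, which implies it. Logic and all
axioms other than reflection are embedded as in \cite{B92}, with heights below
$\varepsilon_{\bK+1}$ and cut ranks below $\bK+\omega$.

An instance of reflection amounts to the sequent
\[
\lnot F(\vec u),\
\exists z\in\sL_\pi(z\mbox{ is transitive}\land\vec u\in z\land F^z(\vec u))
\]
with $F\in\Pi_2(\pi)$, or $F\in\Pi_3(\bS)$ if $\pi=\bS$. Apply $(\rfl(\pi,0))$
with $\Delta=\{F\}$, threshold $\max_i|u_i|+1$ and $a_0=\pi\cdot2$. The left
premise is a tautology. The right premise for $\sigma$ follows with the
witness $z=\sL_\sigma$, from a tautology and the standard derivations of
`$\sL_\sigma$ is transitive' and $u_i\in\sL_\sigma$. Finitely many steps of
cut-elimination then lower the cut rank to $\bK$.
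\end{proof}

\subsection{Eliminating reflections}

The first lemma removes $\Pi_2$-reflections, above $\bS$ as well as below it.
The second replaces the $\Pi_3$-reflection at $\bS$ by $\Pi_2$-reflections
below $\bS$.

\begin{lemma}[Collapsing]\label{lem:coll}
Let $(\kappa,0)$ be suitable, $\eta<\kappa$, $0<\mu\le\bK+1$ and
$\Gamma\subset\Sigma_1(\kappa)$. Assume that either $\kappa>\bS$, or
$\mu\le\bS$ and $\gamma\ge\gamma_0$. Assume also
\[
\{\gamma,\kappa,\mu,\eta\}\subset\cH_\gamma[\Theta]\subset\cH_\gamma(\eta).
\]
If $(\cH_\gamma,\Theta)\vdash^a_{\kappa,\mu}\Gamma$, then
$(\cH_{\hat a^+},\Theta)\vdash^\beta_{\beta,\beta}\Gamma$, where
$\hat a=\gamma\#\omega^{\bK+\mu+a}$ and $\beta=D^0_\kappa(\hat a,\eta)$.
\end{lemma}
\begin{proof}
By induction on $\mu+a$, for all values of the other parameters. Lemma
\ref{lem:D} gives $\beta\in\cH_{\hat a^+}[\Theta]$ and
\begin{equation}\label{eq:below}
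\cH_{\hat a}[\Theta]\cap\kappa\subset\cH_{\hat a}(\beta)\cap\kappa
\subset\beta .
\end{equation}
Each new index below is a natural sum of $\gamma$ and finitely many ordinals
less than $\omega^{\bK+\mu+a}$. So it is less than $\hat a$.

\textbf{Case 1}. The last inference is $(\bigvee)$, $(\bigwedge)$, $(cut)$, or
$(\rfl(\pi,\xi))$ with $\pi<\kappa$:
All levels in the minor formulas are below $\kappa$. There is an
$\eta'\in\cH_\gamma[\Theta]\cap\kappa$ with $\eta'\ge\eta$ that exceeds all
ordinals added to $\Theta$ in the premises. Namely, take the maximum of $\eta$
and the levels of the main formula for $(\bigwedge)$, $\max\{\eta,\pi\}$ for
$(\rfl)$, and $\eta$ otherwise. By (\ref{eq:below}) we have $\eta'<\beta$.

Apply IH with $\eta'$ to each premise. A height $a'$ becomes
$D^0_\kappa(\widehat{a'},\eta')\in\cH_{\hat a}(\beta)\cap\kappa\subset\beta$.
The levels of the witness, the rank of the cut formula, or the ordinal $\pi$,
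as the case may be, are below $\beta$ by (\ref{eq:below}). So the same
inference gives the assertion.

\textbf{Case 2}. The last inference is $(\rfl(\pi,\xi))$ with
$\kappa\le\pi<\mu$:
Let $\Delta$, $a_0$ and the threshold $\eta_0$ be its data. By assumption
$\pi\ne\bS$, so $\Delta\subset\Pi_2(\pi)$. Moreover
$\Gamma\subset\Sigma_1(\pi)$, and $\gamma\ge\gamma_0$ if $\xi>0$. Put
\[
b=\widehat{a_0},\qquad
\sigma=D^\xi_\pi(b^+,\max\{\eta,\eta_0\}),\qquad \gamma_1=b^{++}.
\]
Then $\sigma\in R_\xi\cap\cH_{\gamma_1}[\Theta]$ and $\eta_0<\sigma<\pi$.

Let $F\equiv\forall x\in\sL_\pi\,G(x)$ be in $\Delta$, and let
$t\in Tm(\sigma)$. Invert the left premise for $F$, and apply IH with $\pi$ in
place of $\kappa$ and $\eta_t=\max\{\eta,|t|+1\}$ in place of $\eta$. This
gives
\[
(\cH_{b^+},\Theta\cup\sk(t))\vdash^{\beta_t}_{\beta_t,\beta_t}\Gamma,G(t),
\qquad
\beta_t=D^0_\pi(b,\eta_t)\in\cH_{b^+}(\sigma)\cap\pi\subset\sigma .
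\]
Boundedness and $(\bigwedge)$ yield
\begin{equation}\label{eq:left}
(\cH_{\gamma_1},\Theta)\vdash^\sigma_{\sigma,\sigma}\Gamma,F^{(\sigma,\pi)} .
\end{equation}
For $F\in\Delta\cap\Sigma_1(\pi)$ the same follows without inversion and
$(\bigwedge)$.

The right premise for $\sigma$ is derivable under $(\cH_{\gamma_1},\Theta)$.
Put $b_1=\gamma_1\#\omega^{\bK+\mu+a_0}$, $\nu=D^0_\pi(b_1,\eta)$ and
$\gamma_2=b_1^+$. Then $\sigma<\nu<\pi$ by Lemma \ref{lem:D}, and IH at $\pi$
gives
$(\cH_{\gamma_2},\Theta)\vdash^\nu_{\nu,\nu}
\Gamma,\lnot\Delta^{(\sigma,\pi)}$.
Cut this with (\ref{eq:left}) and eliminate all cuts. We obtain
\[
(\cH_{\gamma_2},\Theta)\vdash^{a_1}_{0,\nu}\Gamma,\qquad
a_1=\varphi\nu(\nu+\omega).
\]
Since $\nu+a_1<\pi<\mu$, IH applies to this derivation with the original
$\kappa$ and $\eta$. The resulting bound
$D^0_\kappa(\gamma_2\#\omega^{\bK+\nu+a_1},\eta)$ lies in
$\cH_{\hat a}[\Theta]\cap\kappa$, and so is below $\beta$.
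\end{proof}

\begin{lemma}[Lowering]\label{lem:lower}
Let $(\cH_{\gamma_0},\Theta)\vdash^a_{0,\bS+1}\Gamma$ with
$\Gamma\subset\Sigma_2(\bS)$. Let $\kappa\in R_\zeta$ with $a<\zeta<\bK$, and
let $\Theta$ be a finite subset of $\kappa$. Then
\[
(\cH_{\gamma_0},\Theta\cup\{\kappa\})\vdash^{\bS+\omega a}_{\bS,\bS}
\Gamma^{(\kappa,\bS)} .
\]
\end{lemma}
\begin{proof}
By induction on $a$, for all $\kappa$ and $\zeta$. We have
$\cH_{\gamma_0}[\Theta]\cap\bS\subset\cH_{\gamma_0}(\kappa)\cap\bS
\subset\kappa$.
So the witness of a $(\bigvee)$ has level below $\kappa$, and the ordinal
$\pi$ of a $(\rfl(\pi,\xi))$ with $\pi<\bS$ is below $\kappa$. In a
$(\bigwedge)$ only the premises with $\sk(\iota)\subset\kappa$ are needed. In
these cases IH and the same inference suffice.

Let the last inference be $(\rfl(\bS,0))$, with data $\Delta$, $a_0$ and
$\eta_0$. Put $\xi=a_0+1<\zeta$. Then
$E_\bS(\xi)\subset\cH_{\gamma_0}(\kappa)\cap\bS\subset\kappa$, so
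$(\kappa,\xi)$ is suitable. Let
\[
\eta=\max(\{\eta_0\}\cup\Theta\cup(\sk(\Gamma)\cap\bS))+1<\kappa ,
\]
and take any $\sigma\in R_\xi$ with $\eta<\sigma<\kappa$.

For $F\equiv\forall x\in\sL_\bS\,G(x)$ in $\Delta$ and $t\in Tm(\sigma)$,
inversion and IH at $\sigma$ give
$\Gamma^{(\sigma,\bS)},G(t)^{(\sigma,\bS)}$. A $(\bigwedge)$ yields
$\Gamma^{(\sigma,\bS)},F^{(\sigma,\bS)}$. For $F\in\Delta\cap\Sigma_2(\bS)$
this sequent comes directly from IH. On the other hand, IH at $\kappa$ turns
the right premise for $\sigma$ into
$\Gamma^{(\kappa,\bS)},\lnot\Delta^{(\sigma,\bS)}$. If $\Delta$ has $k$
members, then $k$ cuts give
\[
(\cH_{\gamma_0},\Theta\cup\{\kappa,\sigma\})
\vdash^{\bS+\omega a_0+k+1}_{\bS,\bS}
\Gamma^{(\kappa,\bS)},\Gamma^{(\sigma,\bS)} .
\]
These are the right premises of a $(\rfl(\kappa,\xi))$ with threshold $\eta$
for the set $\lnot\Gamma^{(\kappa,\bS)}\subset\Pi_2(\kappa)$. Its left
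premises are tautologies, and its conclusion is $\Gamma^{(\kappa,\bS)}$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:upper} and \ref{th:exact}}
\label{ss:final}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Take $a$ from Lemma \ref{lem:embed} and $m\ge1$ with $a<\omega_m(\bK+1)$. Put
$\gamma_0=\omega_{m+1}(\bK+1)$. Lemma \ref{lem:coll} will always be used with
$\eta=0$ and $\Theta=\emptyset$.

Collapse at $\bK$ and eliminate all cuts. Then collapse at $\Omega_{\bS+1}$
and eliminate all cuts again. The indices stay below $\gamma_0$, and only
reflections at ordinals $\le\bS$ remain. So
\[
(\cH_{\gamma_0},\emptyset)\vdash^{a_1}_{0,\bS+1}\theta^{\sL_\Omega}
\quad\mbox{for some }a_1<\Omega_{\bS+1}.
\]
Apply Lemma \ref{lem:lower} with
$\kappa=D^{a_1+1}_\bS(\gamma_0,0)\in\cH_{\gamma_0^+}[\emptyset]$, and
eliminate all cuts. This gives
$(\cH_{\gamma_0^+},\emptyset)\vdash^{a_2}_{0,\bS}\theta^{\sL_\Omega}$ for
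$a_2=\varphi\bS(\bS+\omega a_1)<\bK$.

A last collapse at $\Omega$ gives
$(\cH_\gamma,\emptyset)\vdash^\beta_{\beta,\beta}\theta^{\sL_\Omega}$ with
$\gamma=\omega_{m+2}(\bK+1)$ and
$\beta\in\cH_\gamma[\emptyset]\cap\Omega\subset\psi_\Omega(\gamma)$. By
boundedness the same holds for $\theta^{\sL_\beta}$. Since $\beta<\Omega$, no
reflection occurs in this derivation, and the other rules are sound in $L$.
Hence $L_\beta\models\theta$, and so $L_{\psi_\Omega(\gamma)}\models\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
If no $U_N$ proves $\theta^{L_\Omega}$, then by compactness
$\bigcup_NU_N+\lnot\theta^{L_\Omega}$ has a model. In it the union of the sets
$M_i$ is a model of $\KPl+\Pi_3(M_0)+\lnot\theta^{L_\Omega}$, with $L_\Omega$
and the $M_i$ as its admissible sets. So Theorem \ref{th:upper} shows that
$\psi_\Omega(\Omega_{\bS+\omega})$ is an upper bound.

Conversely, let $\theta_N$ say that, if $O$ holds, then $OT_N\cap\Omega$ is
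isomorphic to an ordinal. By Lemma \ref{lem:stop}.\ref{s2}, $\KPl+\Pi_3(M)$
proves $\theta_N^{L_\Omega}$ for each $N$. If $L_\alpha$ satisfies every
$\theta_N$, then $\alpha\ge\psi_\Omega(\Omega_{\bS+\omega})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{nonmon} T. Arai, Wellfoundedness proofs by means of non-monotonic
inductive definitions I: $\Pi^0_2$-operators, J. Symb. Logic 69 (2004),
830--850.

\bibitem{wfPiN} T. Arai, Well-foundedness proof for first-order reflection,
arXiv:1506.05280.

\bibitem{PiN} T. Arai, A simplified ordinal analysis of first-order
reflection, arXiv:1907.07611.

\bibitem{stable} T. Arai, An ordinal analysis of a single stable ordinal,
arXiv:2208.12944.

\bibitem{wf} T. Arai, Wellfoundedness proof with the maximal distinguished
set, arXiv:2211.08619.

\bibitem{B75} W. Buchholz, Normalfunktionen und konstruktive Systeme von
Ordinalzahlen, in: Proof Theory Symposion, Kiel 1974, Lecture Notes in Math.
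500, Springer, 1975, 4--25.

\bibitem{B92} W. Buchholz, A simplified version of local predicativity, in:
P. Aczel, H. Simmons and S. Wainer (eds.), Proof Theory, Cambridge UP, 1992,
115--147.

\bibitem{J} G. J\"ager, Theories for Admissible Sets: A Unifying Approach to
Proof Theory, Bibliopolis, 1986.

\bibitem{R94} M. Rathjen, Proof theory of reflection, Ann. Pure Appl. Logic 68
(1994), 181--224.

\bibitem{R05} M. Rathjen, An ordinal analysis of parameter free
$\Pi^1_2$-comprehension, Arch. Math. Logic 44 (2005), 263--362.

\bibitem{RA} W. Richter and P. Aczel, Inductive definitions and reflecting
properties of admissible ordinals, in: Generalized Recursion Theory,
North-Holland, 1974, 301--381.

\end{thebibliography}

\end{document}
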